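\documentclass[11pt]{article}
\usepackage[total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{THM}{\textbf{Theorem}}[section]
\newtheorem{LEM}[THM]{\textbf{Lemma}}
\newtheorem{COR}[THM]{\textbf{Corollary}}
\newtheorem{CLA}{\textbf{Claim}}[section]

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Maximum Toughness of Graphs of Given Girth\\Without a $k$-Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Enomoto, Jackson, Katerinis, and Saito showed in 1985 that $k$ is the
toughness threshold for the existence of a $k$-factor. Shan recently
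settled a conjecture of Bauer, van den Heuvel, and Schmeichel by proving
that, for $k=2$, forbidding triangles does not lower this threshold. We
extend Shan's theorem to every $k\ge2$ and every girth, and we determine
how closely the threshold can be approached. For $kn$ even, the largest
toughness of a triangle-free graph of order $n$ with no $k$-factor is
\[
k-\frac{k(k+1)(k^2+1)}{n-\Theta(\sqrt{n\log n})}.
\]
For every larger girth, we determine the distance to $k$ up to a constant
factor in terms of a Tur\'an-type function. We also show that every
rational number in $(0,k)$ is the toughness of graphs of even order and
arbitrarily large girth with no $k$-factor.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and, apart from one auxiliary multigraph,
simple. For a graph $G$ and a set $X\subseteq V(G)$, we write $G[X]$ for
the subgraph induced by $X$, and $G-X$ for $G[V(G)\setminus X]$. The set
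$N_G(X)$ consists of the vertices outside $X$ that have a neighbor in $X$.
We use $d_G(v)$ for the degree of $v$, and $e_G(X,Y)$ for the number of
edges between disjoint sets $X$ and $Y$. In this notation a vertex or a
subgraph may stand for the corresponding vertex set. The independence
number of $G$ is $\alpha(G)$, and $G$ has \emph{girth at least $g$} if it
has no cycle of length less than $g$. Constants implicit in asymptotic
notation depend only on the parameters $k$ and $g$.

Let $c(G)$ count the components of $G$. Following
Chv\'atal~\cite{Chvatal}, we call $G$ \emph{$t$-tough} if
$|X|\ge t\,c(G-X)$ whenever $c(G-X)\ge2$, and we define the
\emph{toughness} $\tau(G)$ as the supremum of all such $t$. A
\emph{$k$-factor} is a $k$-regular spanning subgraph. Enomoto, Jackson,
Katerinis, and Saito~\cite{EJKS} proved that toughness $k$ forces a
$k$-factor in graphs of order $n\ge k+1$ with $kn$ even, and that no
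smaller constant does. Enomoto~\cite{Enomoto} later relaxed the hypothesis
to $|X|\ge k\,c(G-X)-7k/8$.

The sharpness examples in~\cite{EJKS} contain large cliques. High
toughness itself does not require cliques: Bauer, van den Heuvel, and
Schmeichel~\cite{BHS95} found arbitrarily tough triangle-free graphs, and
Alon~\cite{Alon} found arbitrarily tough graphs of arbitrarily large girth.
In 1996, Bauer, van den Heuvel, and Schmeichel~\cite{BHS96} conjectured
that triangle-free graphs with no $2$-factor can have toughness arbitrarily
close to $2$. Shan~\cite{Shan} proved this by giving, for each even
$q\ge6$, such a graph of toughness $2-(3q+2)/(q^2+q)$. Those graphs contain
$4$-cycles. They also have $n>q^2$ vertices, so their toughness is
$2-\Omega(n^{-1/2})$.

Our first result extends Shan's theorem to all $k\ge 2$, all girths, and
all possible positive values of the toughness.

\begin{THM}\label{thm:all}
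Let $k\ge2$ and $g\ge4$ be integers, and let $t$ be a rational number with
$0<t<k$. For every sufficiently large $n$, there is a graph $G$ of order
$n$ and girth at least $g$ with no $k$-factor such that $\tau(G)=t$.
\end{THM}

We next ask how close to $k$ the toughness can be for a given order. For
$n\ge k+1$ with $kn$ even, let $f_{k,g}(n)$ be the largest toughness of a
graph of order $n$ and girth at least $g$ with no $k$-factor. For
triangle-free graphs, we find the leading term of $k-f_{k,4}(n)$ and the
order of the next term.

\begin{THM}\label{thm:tf}
For every integer $k\ge2$, there are constants $c_1,c_2>0$ such that, for
all sufficiently large $n$ with $kn$ even,
\[
k-\frac{k(k+1)(k^2+1)}{n-c_1\sqrt{n\log n}}
\le f_{k,4}(n)\le
k-\frac{k(k+1)(k^2+1)}{n-c_2\sqrt{n\log n}}.
\]
In particular, $f_{2,4}(n)=2-(30+o(1))/n$.
\end{THM}

For larger girth, the problem is equivalent to a Tur\'an-type problem. A
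\emph{$(k,g)$-frame} is a bipartite graph of girth at least $g$, with parts
$S$ and $T\ne\emptyset$, in which every vertex of $T$ has degree $k$. Let
$\rho_{k,g}(n)$ be the maximum of $|T|/|S|$ over all $(k,g)$-frames with
$|T|\le n$.

\begin{THM}\label{thm:girth}
Let $k\ge2$ and $g\ge4$ be integers. As $n\to\infty$ with $kn$ even,
\[
f_{k,g}(n)=k-\Theta\left(\frac1{\rho_{k,g}(n)}\right).
\]
\end{THM}

The girth conjecture of Erd\H{o}s~\cite{Erdos64} states that, for each
$\ell\ge1$ and all large $s$, there are graphs of order $s$ and girth
greater than $2\ell$ with $\Omega(s^{1+1/\ell})$ edges.

\begin{COR}\label{cor:two}
Let $\ell\ge1$ and $4\ell+1\le g\le4\ell+4$. Then
$2-f_{2,g}(n)=\Omega(n^{-1/(\ell+1)})$, and this order is attained if and
only if the girth conjecture holds for $\ell$. In particular,
$f_{2,g}(n)=2-\Theta(n^{-1/(\ell+1)})$ for $\ell\in\{1,2,3,5\}$.
\end{COR}

We do not determine the leading constant when $g\ge5$.

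Our construction keeps the layout used by Shan~\cite{Shan}: a Tutte barrier
$(S,T)$ whose odd components are highly connected blocks, attached to $T$
through private vertices called ports. In~\cite{Shan}, the set $S$ is
complete to $T$, the blocks are linked in the pattern of a complete graph,
and each block has toughness much larger than its number of ports. We join
$S$ to $T$ by a frame and link the blocks along a multigraph. We also use
blocks in which a constant fraction of the vertices are ports, and almost
all of them in the triangle-free case. The upper bounds refine the method
of~\cite{EJKS}, in which $T$ is split into independent sets.

Section~\ref{sec:prelim} collects the tools and builds the blocks.
Section~\ref{sec:lower} proves Theorem~\ref{thm:all} and the lower bounds
on $f_{k,g}(n)$. Section~\ref{sec:upper} proves the upper bounds and
Corollary~\ref{cor:two}.

\section{Preliminary results}\label{sec:prelim}

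From now on, $k\ge2$ and $g\ge4$ are fixed. Given disjoint sets
$S,T\subseteq V(G)$, call a component $D$ of $G-(S\cup T)$ \emph{odd} if
$k|V(D)|+e_G(D,T)$ is odd. Let $o(S,T)$ be the number of odd components,
and put
\[
\delta(S,T)=k|S|+\sum_{y\in T}d_{G-S}(y)-k|T|-o(S,T).
\]
The pair $(S,T)$ is a \emph{barrier} if $\delta(S,T)<0$.

\begin{THM}[Tutte~\cite{Tutte}]\label{thm:tutte}
A graph $G$ has a $k$-factor if and only if it has no barrier. Moreover,
$\delta(S,T)\equiv k|V(G)|\pmod2$ for all disjoint $S,T\subseteq V(G)$.
\end{THM}

\begin{THM}[Enomoto, Jackson, Katerinis, and Saito~\cite{EJKS}]\label{thm:ejks}
Every $k$-tough graph of order $n\ge k+1$ with $kn$ even has a $k$-factor.
\end{THM}

The following extremal choice of a barrier is standard.

\begin{LEM}\label{lem:barrier}
Suppose that $k|V(G)|$ is even. Let $(S,T)$ be a barrier with $|T|$ minimum
and, subject to this, $|S|$ maximum. Then $G[T]$ has maximum degree at most
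$k-2$, and $e_G(v,T)\le k-1$ for every $v\notin S\cup T$.
\end{LEM}

\begin{proof}
By parity, $\delta(S,T)\le-2$. Put $U=V(G)\setminus(S\cup T)$. Removing a
vertex $y$ from $T$ affects at most $e_G(y,U)$ odd components, so
\[
2\le\delta(S,T\setminus\{y\})-\delta(S,T)
\le k-d_{G-S}(y)+e_G(y,U)=k-d_{G[T]}(y).
\]
Adding a vertex $v\in U$ to $S$ affects at most one odd component, so
\[
2\le\delta(S\cup\{v\},T)-\delta(S,T)\le k-e_G(v,T)+1.\qedhere
\]
\end{proof}

We use two elementary facts. A noncomplete graph $G$ has minimum degree at
least $2\tau(G)$. A triangle-free graph with independence number less than
$k$ has maximum degree less than $k$, and hence has fewer than $k^2$
vertices.

We also need sharp Ramsey-type results. For a positive integer $\beta$, a
graph is \emph{$\beta$-joined} if it has an edge between every two disjoint
sets of $\beta$ vertices. This property passes to induced subgraphs.
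Theorem~\ref{thm:gw}, which builds on Kim's work~\cite{Kim} on $R(3,t)$,
follows by taking the host graph in~\cite[Theorem~4]{GW} to be complete.

\begin{THM}[Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}]\label{thm:aks}
Every triangle-free graph of order $n$ has independence number
$\Omega(\sqrt{n\log n})$.
\end{THM}

\begin{THM}[Guo and Warnke~\cite{GW}]\label{thm:gw}
There is a constant $C_0>0$ such that, for every sufficiently large $n$,
some triangle-free graph of order $n$ is
$\lceil C_0\sqrt{n\log n}\rceil$-joined.
\end{THM}

A \emph{block} is a graph $H$ together with a set $P\subsetneq V(H)$ of
\emph{ports} with the following property: for every $U\subseteq V(H)$,
there is a set $W\subseteq V(H)\setminus U$ such that
\begin{equation}\label{eq:block}
H-(U\cup W)\text{ is connected or empty,}
\qquad\text{and}\qquad |U\setminus P|\ge(2k+1)|W|.
\end{equation}
If $U\subseteq P$, then $W$ must be empty. Thus a block remains nonempty
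and connected after the deletion of any set of ports. Also, replacing $P$
by a subset gives another block.

Suppose that $(H_1,P_1),\ldots,(H_q,P_q)$ are blocks, that the $H_i$ are
disjoint induced subgraphs of $G$, and that no vertex of
$V(H_i)\setminus P_i$ has a neighbor outside $H_i$. Call a set
$X\subseteq V(G)$ \emph{reduced} if $X\cap V(H_i)\subseteq P_i$ for all $i$.

\begin{LEM}\label{lem:reduce}
In this setting, let $0\le t\le k$. If $|X|\ge t\,c(G-X)$ for every reduced
set $X$ with $c(G-X)\ge2$, then $G$ is $t$-tough.
\end{LEM}

\begin{proof}
Let $X$ be any set with $c(G-X)\ge2$. Apply \eqref{eq:block} to
$U_i=X\cap V(H_i)$ to obtain $W_i$. Put $K_i=H_i-(U_i\cup W_i)$ and
$W=\bigcup_iW_i$. Form a reduced set $X'$ from $X$ by replacing each $U_i$
with $P_i\setminus V(K_i)$. Since
\[
|P_i\setminus V(K_i)|\le|U_i\cap P_i|+|W_i|\le|U_i|-2k|W_i|,
\]
we have $|X|\ge|X'|+2k|W|$.

The graph $G-X'$ arises from $G-(X\cup W)$ by restoring some block vertices
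that are not ports. These have no neighbors outside their own blocks, and
each $K_i$ is connected or empty, so restoring them merges no components.
Deleting a vertex lowers the number of components by at most one. Hence
\[
c(G-X')\ge c(G-(X\cup W))\ge c(G-X)-|W|.
\]
If $c(G-X')\ge2$, then $|X|\ge t\,c(G-X')+2k|W|\ge t\,c(G-X)$. Otherwise
$2\le c(G-X)\le|W|+1$, and so $|X|\ge2k|W|\ge k\,c(G-X)$.
\end{proof}

The first step of the next proof, the removal of a maximal nonexpanding
set, follows Montgomery~\cite[Section~3.7]{Montgomery}.

\begin{LEM}\label{lem:joined}
Let $F$ be $\beta$-joined, and let $N$ be an integer with
$(6k+7)\beta\le N\le|V(F)|-\beta$. Then there are an induced subgraph $H$
of $F$ of order $N$ and a set $Z\subseteq V(H)$ with $|Z|\le(6k+7)\beta$
such that $(H,P)$ is a block for every $P\subseteq V(H)\setminus Z$.
\end{LEM}

\begin{proof}
Put $r=2k+1$, and fix a set $Z_0$ of $(3r+4)\beta=(6k+7)\beta$ vertices.
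Let $W_0\subseteq V(F)$ be maximal subject to
\[
|W_0|\le2\beta\qquad\text{and}\qquad|N_F(W_0)\cap Z_0|\le r|W_0|;
\]
the empty set satisfies both conditions. At least $\beta$ vertices of $Z_0$
lie outside $W_0\cup N_F(W_0)$, so $|W_0|<\beta$. Put $Z=Z_0\setminus W_0$,
so that $|Z|>(3r+3)\beta$. Let $H$ be any induced subgraph of $F-W_0$ of
order $N$ that contains $Z$. If $W\subseteq V(H)$ and $1\le|W|\le\beta$,
then the maximality of $W_0$ gives
\[
r|W|+r|W_0|<|N_F(W\cup W_0)\cap Z_0|\le|N_H(W)\cap Z|+r|W_0|.
\]
Thus $|N_H(W)\cap Z|\ge r|W|$ for all $W\subseteq V(H)$ with $|W|\le\beta$.

Let $U\subseteq V(H)$. It suffices to find $W\subseteq V(H)\setminus U$
such that $H-(U\cup W)$ is connected or empty and $|U\cap Z|\ge r|W|$. If
$H-U$ has a component of order at least $\beta$, let $W$ consist of the
vertices of all its other components. Then $|W|<\beta$ and
$N_H(W)\subseteq U$, so $|U\cap Z|\ge r|W|$. Otherwise, let
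$W=V(H)\setminus U$. If $|W|\ge3\beta$, the components of $H-U$ could be
divided into two groups with at least $\beta$ vertices each, which is
impossible. Hence $|W|<3\beta$ and
$|U\cap Z|\ge|Z|-3\beta\ge3r\beta\ge r|W|$.
\end{proof}

The last two lemmas use the deletion method of Erd\H{o}s~\cite{Erdos59}.

\begin{LEM}[Blocks of large girth]\label{lem:girthblocks}
There is a positive integer $C=C(k,g)$ such that, for all integers $p\ge1$
and $N\ge Cp$, there is a block of order $N$ and girth at least $g$ with
exactly $p$ ports, every two of which are at distance at least $g$.
\end{LEM}

\begin{proof}
By taking $C$ large, we may assume that $N$ is large. Put
$\beta=\lfloor N/(12k+14)\rfloor$. Take a random graph on $3N$ vertices
with edge probability $d/N$, where $d=d(k)$ is a large integer. It fails to
be $\beta$-joined with probability at most $3^{3N}e^{-d\beta^2/N}=o(1)$.
The expected number of cycles of length less than $g$ is $O(1)$. By
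Markov's inequality, the expected number of vertices of degree greater than
$\Delta=24d$ is at most $3N/8$. So with probability at least $1/2$, these
two numbers sum to at most $N$. Deleting these vertices and one vertex from
each short cycle, we obtain a $\beta$-joined graph $F$ with at least $2N$
vertices, girth at least $g$, and maximum degree at most $\Delta$.

Lemma~\ref{lem:joined} gives $H$ of order $N$ and $Z$ with $|Z|\le N/2$. A
ball of radius $g-1$ in $H$ has at most $\Delta^g$ vertices. Hence, if
$C\ge2\Delta^g$, we can choose the ports greedily in $V(H)\setminus Z$.
\end{proof}

\begin{LEM}\label{lem:rho}
We have $\rho_{k,g}(n)=\Omega(n^{1/g})$. Also,
$\rho_{k,g}(n')\ge(n'/n)\rho_{k,g}(n)$ for $1\le n'\le n$.
\end{LEM}

\begin{proof}
Let $|T|=n$, and let $S$ consist of $k$ disjoint sets of size
$r=\lceil n^{1-1/g}\rceil$. Join each vertex of $T$ to one vertex in each
of these sets, chosen uniformly and independently. The expected number of
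cycles of length $2j<g$ is at most $n^j(kr)^jr^{-2j}=O(\sqrt n)$. Deleting
a vertex of $T$ from each such cycle proves the first assertion. For the
second, take a frame attaining $\rho_{k,g}(n)$ and keep $\min\{|T|,n'\}$
vertices of $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:all} and the lower bounds}\label{sec:lower}

Let $B$ be a $(k,g)$-frame with parts $S$ and $T$, and put
\begin{equation}\label{eq:parameters}
s=|S|,\qquad m=|T|,\qquad q=ks+2,\qquad\lambda=\frac{2m}q,\qquad
\tau_0=\frac{k(m+1)}{m+q}.
\end{equation}
Then $s\ge k$, $6\le q\le(k+1)s$, and $\tau_0<k$. Call $B$
\emph{admissible} if every vertex of $S$ has degree at least $2k^2$, and
$\lambda$ is an integer with $\lambda\ge4k$ and
$\lambda\not\equiv k\pmod2$. We now construct a graph $G$ from an
admissible frame $B$.

Let $Q$ be the multigraph on $\{1,\ldots,q\}$, with labels read modulo $q$,
that has $\lfloor\lambda/2\rfloor$ parallel edges between $i$ and $i+1$ for
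each $i$. If $\lambda$ is odd, then $k$ and $q$ are even, and we also add
the perfect matching that pairs $i$ with $i+q/2$. Thus $Q$ is
$\lambda$-regular and has $m$ edges.

The multigraph $Q$ is $\lambda$-edge-connected. Indeed, if a side of an
edge cut is not a cyclic interval, the cut has at least
$4\lfloor\lambda/2\rfloor\ge\lambda$ edges. If both sides are intervals,
the cut contains $2\lfloor\lambda/2\rfloor$ of the parallel edges. When
$\lambda$ is odd, it also contains every matching edge that meets a side of
size at most $q/2$.

Orient $Q$ arbitrarily and identify $T$ with $E(Q)$. Let $p_i$ be the
outdegree of $i$ plus $k-1$ times its indegree, so that $\sum_ip_i=km$.
Take disjoint blocks $(H_1,P_1),\ldots,(H_q,P_q)$ with $|P_i|=p_i$, whose
orders $n_i$ satisfy
\begin{equation}\label{eq:parity}
kn_i+p_i\text{ is odd for }1\le i<q.
\end{equation}
If $k$ is even, this is automatic, since $p_i\equiv\lambda\equiv1\pmod2$.
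If $k$ is odd, it holds for one of any two consecutive values of $n_i$.

Start with the disjoint union of $B$ and the blocks. Join each $y\in T$,
directed from $i$ to $j$ in $Q$, to one port of $H_i$ and to $k-1$ ports of
$H_j$, using every port exactly once. We call these $k$ vertices the
\emph{ports of $y$}. The resulting graph is $G$.

\begin{CLA}\label{cla:girth}
If the blocks are as in Lemma~\ref{lem:girthblocks}, then $G$ has girth at
least $g$. If the blocks are triangle-free and the ports of each $y\in T$
are independent, then $G$ is triangle-free.
\end{CLA}

\begin{proof}
Every port has exactly one neighbor outside its block. So a cycle that lies
neither in $B$ nor in a block contains a path, inside some block, between
two distinct ports. This proves the first assertion. If the cycle is a
triangle, these two ports are adjacent and have a common neighbor in $T$,
which proves the second.
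\end{proof}

\begin{CLA}\label{cla:nofactor}
There is no $k$-factor in $G$.
\end{CLA}

\begin{proof}
Each $y\in T$ has $d_{G-S}(y)=k$, and $H_1,\ldots,H_{q-1}$ are odd
components by \eqref{eq:parity}. Hence $\delta(S,T)\le ks-(q-1)<0$, and
Theorem~\ref{thm:tutte} applies.
\end{proof}

\begin{CLA}\label{cla:tough}
We have $\tau(G)\ge\tau_0$, with equality if $s=k$.
\end{CLA}

\begin{proof}
Deleting $S$ and all ports leaves $m+q$ components. If $s=k$, this shows
that $\tau(G)\le\tau_0$.

For the lower bound, by Lemma~\ref{lem:reduce} it suffices to consider a
reduced set $X$ with $c(G-X)\ge2$. Each block then meets exactly one
component of $G-X$. Let $a\ge1$ be the number of components that meet a
block, let $u$ be the number that consist of a single vertex of $T$, and
let $b$ be the number of other components. Put $s_0=|X\cap S|$, and note
that
\begin{equation}\label{eq:s0}
s_0\ge k\quad\text{if }u\ge1.
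\end{equation}

Call $y\in T$ \emph{damaged} if $X$ contains $y$ or a port of $y$. Let $z$
be the number of damaged vertices that are not isolated vertices of $G-X$.
An isolated vertex of $T$ has lost all of its $k$ ports, and no port is
shared. Therefore
\begin{equation}\label{eq:cost}
|X|\ge s_0+ku+z.
\end{equation}

Each of the $b$ other components contains a vertex of $S$. Choose one from
each. Every neighbor of a chosen vertex is damaged, since otherwise it
would connect that vertex to a block. It is not an isolated vertex of
$G-X$, so it is counted by $z$. Counting the edges of $B$ at the chosen
vertices gives $2k^2b\le kz$, and hence
\begin{equation}\label{eq:b}
z/2\ge kb.
\end{equation}

Put $\eps=k-\tau_0$. We claim that
\begin{equation}\label{eq:a}
s_0+\eps u+z/2\ge\tau_0a.
\end{equation}
If $a=1$, then $u\ge1$ or $b\ge1$, and \eqref{eq:a} follows from
\eqref{eq:s0} or \eqref{eq:b}. Suppose that $a\ge2$. The components of
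$G-X$ divide the blocks, and thus $V(Q)$, into $a$ nonempty classes. Since
$Q$ is $\lambda$-edge-connected, at least $\lambda a/2=ma/q$ of its edges
join different classes. All of these are damaged vertices of $T$, so
$u+z\ge ma/q$. By \eqref{eq:s0} and $u\le m$, we have $s_0\ge ku/m$. Also,
$k+\eps m=\tau_0q$, and $\tau_0q/m\le2k/\lambda\le1/2$. It follows that
\[
s_0+\eps u+\frac z2\ge\frac{k+\eps m}m\,u+\frac z2
\ge\frac{\tau_0q}m(u+z)\ge\tau_0a.
\]
This proves \eqref{eq:a}. Now \eqref{eq:cost}, \eqref{eq:b}, and
\eqref{eq:a} give
\[
|X|\ge(s_0+\eps u+z/2)+\tau_0u+z/2\ge\tau_0(a+u+b)=\tau_0\,c(G-X).\qedhere
\]
\end{proof}

\begin{CLA}\label{cla:frame}
For every sufficiently large $n$, there is an admissible $(k,g)$-frame with
$m\le n$ and $k-\tau_0\le2k(k+1)/\rho_{k,g}(n)$.
\end{CLA}

\begin{proof}
Take a frame attaining $\rho=\rho_{k,g}(n)$. By Lemma~\ref{lem:rho}, $\rho$
is large. Every vertex of $S$ has degree at least $\rho$, since otherwise
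deleting it and its neighbors would increase $|T|/|S|$. Mark $2k^2$
neighbors of each vertex of $S$. At least $(\rho-2k^2)s\ge q$ vertices of
$T$ are unmarked. Delete fewer than $q$ of them, so that the number $m$ of
remaining vertices of $T$ satisfies $m\equiv0\pmod q$ if $k$ is odd, and
$m\equiv q/2\pmod q$ if $k$ is even. Then
$m\ge(\rho-k-1)s\ge\rho s/2\ge2kq$, so the frame is admissible. Finally,
$k-\tau_0\le kq/m\le2k(k+1)/\rho$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tf}]
Let $F$ be a triangle-free $\beta$-joined graph of order $n$, where
$\beta=\lceil C_0\sqrt{n\log n}\rceil$, as in Theorem~\ref{thm:gw}. Put
$s=k$, $q=k^2+2$, and $R=(6k+7)\beta+k^2$. The $(k,4)$-frame $K_{k,m}$ is
admissible for all large $m$ in one residue class modulo $q$. Take the
largest such $m$ with
\[
k+(k+1)m+q(R+1)\le n.
\]
Then $(k+1)m=n-O(\sqrt{n\log n})$. For $i<q$, choose
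$n_i\in\{p_i+R,p_i+R+1\}$ satisfying \eqref{eq:parity}, and let
$n_q=n-k-m-\sum_{i<q}n_i$. Then $p_i+R\le n_i\le n-m\le n-\beta$ for all $i$.

Lemma~\ref{lem:joined} gives a triangle-free graph $H_i$ of order $n_i$ in
which the ports may be chosen freely from a set of at least $p_i+k^2$
vertices. Choose them for one $y\in T$ at a time. At least $k^2$ candidates
remain at each step, so the ports of $y$ can be chosen to be independent.
By Claims~\ref{cla:girth}--\ref{cla:tough}, the graph $G$ is triangle-free,
has order $n$, has no $k$-factor, and satisfies
\[
\tau(G)=k-\frac{k(k^2+1)}{m+k^2+2}
\ge k-\frac{k(k+1)(k^2+1)}{n-c_1\sqrt{n\log n}}
\]
for a suitable constant $c_1$.
\end{proof}

\begin{proof}[Proof of the lower bound on $f_{k,g}(n)$ in Theorem~\ref{thm:girth}]
Let $C$ be as in Lemma~\ref{lem:girthblocks}, and apply
Claim~\ref{cla:frame} with $n'=\lfloor n/(Ck+2)\rfloor$ in place of $n$.
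For $i<q$, choose $n_i\in\{Cp_i,Cp_i+1\}$ satisfying \eqref{eq:parity}, and
let $n_q=n-s-m-\sum_{i<q}n_i$. Since $s+q\le m\le n'$, we have
$n_q\ge Cp_q$. Thus all blocks can be taken from
Lemma~\ref{lem:girthblocks}. The graph $G$ has order $n$, girth at least
$g$, and no $k$-factor. By Claim~\ref{cla:tough} and Lemma~\ref{lem:rho},
\[
k-\tau(G)\le\frac{2k(k+1)}{\rho_{k,g}(n')}
=O\left(\frac1{\rho_{k,g}(n)}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Write $t=a/b$ with integers $a\ge1$ and $b\ge2$, and put $R=k(a+b)$. By
Claim~\ref{cla:frame} and Lemma~\ref{lem:rho}, we can fix an admissible
frame with $\tau_0\ge t$. Carry out the construction with blocks from
Lemma~\ref{lem:girthblocks}, giving $H_q$ another $aR$ \emph{spare} ports
that are not joined to $T$. Call the resulting graph $G_0$. It is $t$-tough
by Claim~\ref{cla:tough}.

Take further blocks $H_{q+1},\ldots,H_{q+b-1}$ from
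Lemma~\ref{lem:girthblocks}, each with $aR$ ports, all of which we call
spare. Add an independent set $A$ of $a$ vertices. Join each vertex of $A$
to $R$ spare ports in each of $H_q,\ldots,H_{q+b-1}$, using every spare
port exactly once. Let $G$ be the whole graph. The order of $H_q$ may be
any large integer, so we can arrange that $|V(G)|=n$. The proofs of
Claims~\ref{cla:girth} and~\ref{cla:nofactor} apply unchanged, so $G$ has
girth at least $g$ and no $k$-factor. Since $c(G-A)=b$, we have
$\tau(G)\le t$.

Let $G_1$ be the subgraph induced by $A$ and $H_q,\ldots,H_{q+b-1}$, and
let $X$ be a reduced set with $c(G-X)\ge2$. Let $X_1$ consist of the
vertices of $X$ that lie in $A$ or are spare ports, and let
$X_0=X\setminus X_1$. Put $h_j=c(G_j-X_j)$. The graphs $G_0$ and $G_1$ meet
in $H_q$, which stays nonempty and connected when ports are deleted. Hence
$c(G-X)=h_0+h_1-1$.

We claim that $|X_j|\ge th_j$ whenever $h_j\ge2$. For $j=0$, this holds
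because $G_0$ is $t$-tough. Let $j=1$. If $A\subseteq X_1$, then $h_1=b$
and $|X_1|\ge a=tb$. If $|X_1|\ge R$, the claim follows from $h_1\le a+b$.
Otherwise some vertex of $A$ survives, and each surviving vertex of $A$
keeps a neighbor in all $b$ blocks of $G_1$, so $h_1=1$. Summing over the
indices $j$ with $h_j\ge2$ now gives $|X|\ge t\,c(G-X)$. By
Lemma~\ref{lem:reduce}, $\tau(G)=t$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

Let $G$ be a triangle-free graph of order $n\ge k+1$ with $kn$ even and no
$k$-factor. Put $\eps=k-\tau(G)$, which is positive by
Theorem~\ref{thm:ejks}. The lower bounds on $\eps$ that we must prove tend
to $0$ as $n\to\infty$, so we may assume that
\begin{equation}\label{eq:epssmall}
\eps\le\frac1{4k^3}.
\end{equation}
Choose a barrier $(S,T)$ as in Lemma~\ref{lem:barrier}, and let $\CC$ be
the set of all components of $G-(S\cup T)$. Put
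\[
s=|S|,\qquad m=|T|,\qquad p=|\CC|,\qquad\eta=k\eps(m+p).
\]
For $v\notin S$, let $w(v)=k-d_{G-S}(v)$, and let
$w(Y)=\sum_{v\in Y}w(v)$. For $\DD\subseteq\CC$, let
$\alpha_k(\DD)=\sum_{D\in\DD}\min\{k,\alpha(D)\}$. The inequality
$\delta(S,T)\le-2$ becomes
\begin{equation}\label{eq:barrier}
w(T)+o(S,T)\ge ks+2.
\end{equation}

Since $G[T]$ has maximum degree at most $k-2$, repeatedly removing maximal
independent sets splits any $T_0\subseteq T$ into independent sets
$I_1,\ldots,I_{k-1}$, some possibly empty, with $I_1$ maximal in $T_0$. We
call this a \emph{greedy partition} of $T_0$.

\begin{CLA}\label{cla:eta}
We have $\eta\ge k$. If $X\subseteq V(G)$ and $h$ is an integer with
$0\le h\le\min\{c(G-X),m+p\}$, then $kh-|X|\le\eta$.
\end{CLA}

\begin{proof}
Form $G'$ by making each member of $\CC$ complete and joining each vertex
of $S$ to all other vertices. Then $(S,T)$ is still a barrier. By
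Theorem~\ref{thm:ejks}, there is a set $X'$ with $h'=c(G'-X')\ge2$ and
$|X'|\le kh'-1$. Necessarily $S\subseteq X'$, so $h'\le m+p$. Since
$c(G-X')\ge h'$, we also have $|X'|\ge(k-\eps)h'$. Thus $\eps h'\ge1$, and
so $\eta\ge k$. This gives the second assertion for $h\le1$. For $h\ge2$,
we have $kh-|X|\le\eps h\le\eta$.
\end{proof}

If $I\subseteq V(G)\setminus S$ is independent, then $S\cup N_G(I)$ has at
most $s+k|I|-w(I)$ vertices, and its deletion isolates every vertex of $I$.
Claim~\ref{cla:eta} therefore gives
\begin{equation}\label{eq:indep}
w(I)\le s+\eta\qquad\text{whenever }|I|\le m+p.
\end{equation}
The next claim improves this cut by using the members of $\CC$.

\begin{CLA}\label{cla:cut}
Let $I$ be a maximal independent subset of a set $T_0\subseteq T$, and let
$\DD\subseteq\CC$ satisfy $N_G(D)\cap T\subseteq T_0$ for all $D\in\DD$.
Then there are a set $X$ with $S\subseteq X\subseteq S\cup N_G(I)$ and an
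integer $h$ with $|I|\le h\le|I|+|\DD|$ such that at least $h$ components
of $G-X$ lie in $I\cup\bigcup_{D\in\DD}V(D)$, and
\[
kh-|X|\ge w(I)+\alpha_k(\DD)-s.
\]
\end{CLA}

\begin{proof}
Let $j$ be the number of $D\in\DD$ with $V(D)\not\subseteq N_G(I)$. Choose
a maximum independent set in each of the other members of $\DD$, and let
$J$ be the union of these sets. Then $kj+|J|\ge\alpha_k(\DD)$. Let $J'$
consist of the vertices of $J$ with exactly one neighbor in $I$, and put
\[
X=(S\cup N_G(I))\setminus J',\qquad h=|I|+j.
\]
Every vertex of $J\setminus J'$ has at least two neighbors in $I$, so
\[
k|I|-w(I)=\sum_{y\in I}d_{G-S}(y)\ge|N_G(I)\setminus S|+|J\setminus J'|
=|X|-s+|J|.
\]
Hence $kh-|X|\ge w(I)+kj+|J|-s$, which gives the required inequality.

By the maximality of $I$, we have $T_0\setminus I\subseteq X$. So each
vertex of $J'$ has exactly one neighbor in $G-X$, and each $y\in I$ forms a
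component of $G-X$ together with its neighbors in $J'$. For each of the $j$
members $D$ counted above, $V(D)\setminus N_G(I)$ is a nonempty union of
further components. This gives at least $h$ components.
\end{proof}

Put $w^+=\sum_{y\in T}\max\{w(y),0\}$ and
$w^-=\sum_{y\in T}\max\{-w(y),0\}$.

\begin{CLA}\label{cla:sizes}
We have $s,p\le k\eta$ and $w^+,w^-\le k^2\eta$.
\end{CLA}

\begin{proof}
Take a greedy partition $I_1,\ldots,I_{k-1}$ of $T$.
Claims~\ref{cla:eta} and~\ref{cla:cut} give
$w(I_1)+\alpha_k(\CC)\le s+\eta$. Adding \eqref{eq:indep} for
$I_2,\ldots,I_{k-1}$ yields $w(T)+\alpha_k(\CC)\le(k-1)(s+\eta)$. By
\eqref{eq:barrier},
\[
s+\alpha_k(\CC)-o(S,T)\le(k-1)\eta.
\]
Let $p_1$ be the number of members of $\CC$ that are both odd and complete.
These contribute $0$ to $\alpha_k(\CC)-o(S,T)$, and every other member
contributes at least $1$. Therefore
\begin{equation}\label{eq:sp}
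s+(p-p_1)\le(k-1)\eta.
\end{equation}

An odd complete component $D$ has one or two vertices, and we claim that
one of them has $w(v)\ge1$. By Lemma~\ref{lem:barrier}, each of them has at
most $k-1$ neighbors in $T$, which settles the case of one vertex. If $D$
has two vertices, then $e_G(D,T)$ is odd, so one of them has at most $k-2$
neighbors in $T$, as needed. Choosing one such vertex from each odd
complete component and applying \eqref{eq:indep}, we get $p_1\le s+\eta$.
Now \eqref{eq:sp} gives $s\le(k-1)\eta$ and $p\le k\eta$.

Applying \eqref{eq:indep} to the vertices of positive weight in each $I_i$
gives $w^+\le(k-1)(s+\eta)\le(k-1)k\eta$. Finally, $w(T)\ge-p$ by
\eqref{eq:barrier}, so $w^-\le w^++p\le k^2\eta$.
\end{proof}

\begin{CLA}\label{cla:dense}
At least half of the vertices of $T$ have at least $k$ neighbors in $S$,
and $k\le s\le2k^2\eps m$.
\end{CLA}

\begin{proof}
By Claim~\ref{cla:sizes} and \eqref{eq:epssmall}, we have
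$p\le k^2\eps(m+p)\le(m+p)/2$. Thus $p\le m$ and $\eta\le2k\eps m$. In
particular, $m>0$. Claim~\ref{cla:sizes} now gives $s\le2k^2\eps m$ and
$w^-\le2k^3\eps m\le m/2$. So at least half of the vertices $y\in T$ have
$d_{G-S}(y)\le k$. The minimum degree of $G$ is at least $2\tau(G)>2k-1$,
so each of these vertices has at least $k$ neighbors in $S$. This also
shows that $s\ge k$.
\end{proof}

\begin{proof}[Proof of the upper bound on $f_{k,g}(n)$ in Theorem~\ref{thm:girth}]
Suppose that $G$ has girth at least $g$. By Claim~\ref{cla:dense}, it
contains a $(k,g)$-frame with parts $S$ and $T'\subseteq T$, where
$|T'|\ge m/2$. Hence $\rho_{k,g}(n)\ge m/(2s)\ge1/(4k^2\eps)$, that is,
$\eps\ge1/(4k^2\rho_{k,g}(n))$.
\end{proof}

We turn to Theorem~\ref{thm:tf}. Let $n$ be large, and let $G$ attain
$f_{k,4}(n)$. The lower bound already proved shows that $\eps=O(1/n)$, so
\eqref{eq:epssmall} holds. Since $m+p\le n$, Claim~\ref{cla:sizes} gives
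\begin{equation}\label{eq:bounded}
\eta,\ s,\ p,\ w^+,\ w^-=O(1).
\end{equation}
In particular, every vertex of $T$ has degree at most $s+k+w^-=O(1)$.

\begin{CLA}\label{cla:gain}
There is an independent set $I\subseteq T$ with
$\eps(|I|+p)\ge k(k^2+1)$.
\end{CLA}

\begin{proof}
Let $\DD=\{D\in\CC:\alpha(D)<k\}$ and $q=p-|\DD|$. Let $T_0$ consist of the
vertices of $T$ that have positive weight or have a neighbor in a member of
$\DD$. Each member of $\DD$ has fewer than $k^2$ vertices, so
Lemma~\ref{lem:barrier} and \eqref{eq:bounded} give $|T_0|=O(1)$. Take a
greedy partition $I_1,\ldots,I_{k-1}$ of $T_0$, and put
\[
x=w(I_1)+\alpha_k(\DD),\qquad u=-w(T\setminus T_0)\ge0.
\]
We first show that
\begin{equation}\label{eq:smallcuts}
x\le s-k,\qquad\text{and}\qquad w(I_i)\le s-k\quad\text{for }2\le i\le k-1.
\end{equation}
For the first inequality, apply Claim~\ref{cla:cut} to $T_0$, $I_1$, and
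$\DD$. For the others, apply it to $I_i$, as a maximal independent subset
of itself, and the empty family. In each case it suffices to show that the
resulting $X$ and $h$ satisfy $|X|\ge k(h+1)$. If $h=0$, this follows from
$|X|\ge s\ge k$. Suppose that $h\ge1$. The set $X$ and the $h$ components
given by the claim have $O(1)$ vertices in total, so $G-X$ has at least one
more component. As $h=O(1)$ and $\eps=O(1/n)$, we obtain
\[
|X|\ge(k-\eps)(h+1)>k(h+1)-1.
\]
Since $|X|$ is an integer, \eqref{eq:smallcuts} follows.

Put $\sigma=s-k-x+u$, which is nonnegative. Since
$o(S,T)\le q+\alpha_k(\DD)$, inequalities \eqref{eq:barrier} and
\eqref{eq:smallcuts} give
\[
q\ge ks+2-x-(k-2)(s-k)+u=k^2+2+(s-k)+\sigma\ge k^2+2+\sigma.
\]
Extend $I_1$ to a maximal independent subset $I$ of $T$. Then
$I\cap T_0=I_1$, so $w(I)\ge w(I_1)-u$. Also,
$\alpha_k(\CC)=\alpha_k(\DD)+kq$. Claim~\ref{cla:cut}, applied to $T$, $I$,
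and $\CC$, gives $X$ and $h\le|I|+p$ with $c(G-X)\ge h$ and
\[
kh-|X|\ge x-u+kq-s=k(q-1)-\sigma\ge k(k^2+1).
\]
In particular, $h\ge2$. Thus $|X|\ge(k-\eps)h$, and so
$\eps h\ge k(k^2+1)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tf}]
Let $I$ be as in Claim~\ref{cla:gain}. Since $\eps=O(1/n)$ and $p=O(1)$, we
have $|I|=\Omega(n)$. Put $Y=N_G(I)\setminus S$. Deleting $S\cup Y$
isolates the vertices of $I$, so Claim~\ref{cla:eta} gives
$|Y|\ge k|I|-s-\eta$. On the other hand,
$e_G(I,Y)=k|I|-w(I)\le k|I|+w^-$. By \eqref{eq:bounded}, all but $O(1)$
vertices of $Y$ have exactly one neighbor in $I$.

By Theorem~\ref{thm:aks}, these $\Omega(n)$ vertices contain an independent
set $J$ with $|J|=\Omega(\sqrt{n\log n})$. The graph $G[I\cup J]$ is a
disjoint union of $|I|$ stars. Applying Claim~\ref{cla:eta} to
$X=V(G)\setminus(I\cup J)$ gives $n-|I|-|J|\ge k|I|-\eta$. Hence, for some
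constant $c_2>0$,
\[
(k+1)(|I|+p)\le n-|J|+O(1)\le n-c_2\sqrt{n\log n}.
\]
Claim~\ref{cla:gain} now yields
\[
\eps\ge\frac{k(k+1)(k^2+1)}{n-c_2\sqrt{n\log n}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The $(2,g)$-frames are obtained by subdividing once every edge of a graph
of girth at least $\lceil g/2\rceil\in\{2\ell+1,2\ell+2\}$. Put
$\rho=\rho_{2,g}(n)$ with $n$ large, and take such a graph with $s$
vertices and $m=\rho s\le n$ edges. It has a subgraph of minimum degree at
least $\rho$. Counting the vertices within distance $\ell$ of a vertex in
this subgraph gives $s\ge(\rho-1)^\ell$. Thus
$(\rho-1)^{\ell+1}\le m\le n$, and so $\rho=O(n^{1/(\ell+1)})$.

If $\rho=\Omega(n^{1/(\ell+1)})$, the same graphs have $\Omega(n)$ edges
and $O(n^{\ell/(\ell+1)})$ vertices. After adding isolated vertices, they
verify the girth conjecture for $\ell$. Conversely, suppose that the
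conjecture holds for $\ell$. Passing to bipartite subgraphs, we obtain
graphs of girth at least $2\ell+2$ with $\Theta(n^{\ell/(\ell+1)})$
vertices and with $\Omega(n)$ but at most $n$ edges. Hence
$\rho=\Omega(n^{1/(\ell+1)})$. Theorem~\ref{thm:girth} now gives the bound
and the equivalence. The conjecture is known for $\ell=1$ by complete
bipartite graphs, for $\ell=2$ by incidence graphs of projective planes,
and for $\ell\in\{3,5\}$ by the graphs of Benson~\cite{Benson}.
\end{proof}

\end{document}
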